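# A sharp threshold for zeroth-order phase transitions in a back-reacted holographic superfluid with non-linear terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the holographic s-wave superfluid in AdS₄ with self-interactions $\lambda|\psi|^4+\tau|\psi|^6$ at arbitrary back-reaction strength $b>0$. It has been conjectured that any finite $b$ acts like a positive sixth-power term and turns the zeroth-order phase transition of this model into a first-order one. We disprove this and determine when the rescue does occur. There is a critical coupling $\tau_c(\lambda,b)$, positive exactly when $\lambda<-3b^2$. For $0\le\tau<\tau_c$, the grand potential is unbounded below and no nodeless superfluid solution exists at low temperature. For $\tau>\tau_c$, or for $\lambda>-3b^2$, an equilibrium solution exists at every temperature, it is superfluid at low temperature, and its grand potential is continuous. We characterize $\tau_c$ by a first-order equation and bound it in closed form to within ten percent. It tends to $4\lambda^2/25$ in the probe limit. All results are analytic.

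## I. Introduction

The AdS/CFT correspondence [1] describes a superfluid phase transition as the growth of charged scalar hair on a black brane [2,3]. Zhao, Zhang and Nie [4] showed that the terms $\lambda|\psi|^4$ and $\tau|\psi|^6$ produce second-, first- and zeroth-order transitions in the probe limit. In the zeroth-order case the superfluid branch stops at a lowest temperature. They attributed this to a runaway of the thermodynamic potential and argued that any $\tau>0$ removes it. This model and its relatives have since been used to study bubble dynamics and stability [5,6]. The behavior near the onset of condensation can be found perturbatively (see, e.g., Ref. [7]), but the fate of the branch at large condensate cannot.

Zhao, Nie, Zhang and Zhang [8] included the back-reaction numerically. At $\lambda=-0.2$ and $\tau=0$ they found a first-order transition for $b=0.31$, while the curves for $b=0.01$ and $0.2$ still looked zeroth-order. They conjectured that gravity supplies a positive effective sixth-power term, so that for every $b>0$ the curve eventually returns to low temperature.

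The tool we use to settle this comes from the positive energy theorems of Boucher and Townsend [9,10], which rest on a superpotential. The closest earlier work is by Hertog [11]. For a neutral scalar he described the potentials on the verge of violating positive energy, and gave numerical evidence that spherical hairy black holes appear beyond them. For $V=-3-\phi^2-D\phi^4$ he located the borderline at $D=3/4$, which is $\lambda=-3b^2$ in our variables. Faulkner, Horowitz and Roberts [12] analyzed the global existence of superpotentials and their domain walls. The superpotential criterion, and this value for the neutral vacuum, are therefore not new.

Our contribution is to prove that the same borderline decides whether the *charged, finite-temperature* superfluid exists at low temperature, for all $\lambda$, all $\tau\ge0$ and all $b>0$ off the borderline. We also give closed-form bounds on the critical sixth-power coupling.

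Section II sets up the model and states the theorem. Section III locates the threshold. Sections IV and V treat its two sides, and Sect. VI compares the results with Ref. [8].

## II. The holographic model

### A. Equations of motion

With unit AdS radius and $m^2=-2$, the action of Ref. [8] is

$$
S=\int d^4x\sqrt{-g}\left[\frac{R+6}{2\kappa_g^2}+\frac1{q^2}\Big(-\frac14F_{\mu\nu}F^{\mu\nu}-|D\psi|^2+2|\psi|^2-\lambda|\psi|^4-\tau|\psi|^6\Big)\right].
$$

Here $D_\mu=\nabla_\mu-iA_\mu$, $b=\kappa_g/q>0$ and $\tau\ge0$. We take $\psi=\psi(r)$ real, $A=\phi(r)dt$, and

$$
ds^2=-r^2h\sigma^2dt^2+\frac{dr^2}{r^2h}+r^2(dx_1^2+dx_2^2).
$$

Define

$$
\chi=b\psi,\quad a=b\phi,\quad g=-\frac{\lambda}{b^2},\quad w=\frac{\tau}{b^4},\quad W(\chi)=3+2\chi^2+g\chi^4-w\chi^6 .
$$

A dot denotes $d/du$ with $u=\ln r$. The field equations of Ref. [8] become

$$
\dot\sigma=k\sigma,\quad k\equiv\dot\chi^2+\nu^2,\qquad \dot Q=\frac2b r^2\chi\nu,\qquad (\sigma r^3h)^{\displaystyle\cdot}=\sigma\Big(r^3W-\frac{Q^2}{2r}\Big), \tag{1}
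$$

$$
\dot a=\frac{\sigma Q}{r},\qquad \nu=\frac{a\chi}{b\sigma rh},\qquad (\sigma r^3h\dot\chi)^{\displaystyle\cdot}=-\frac12\sigma r^3W_\chi-\frac1b r^2a\nu . \tag{2}
$$

The first two equations in (2) define the enclosed charge $Q$ and the auxiliary field $\nu$.

A *solution* has a regular horizon at $r_h$, where $h=a=0$, and has $h>0$ outside. Its temperature is

$$
4\pi T=\sigma_hr_h\Big(W(\chi_h)-\frac{Q_h^2}{2r_h^4}\Big)>0. \tag{3}
$$

At infinity $\sigma\to1$, $a\to b\mu$, $r^3(1-h)\to2M$ and $\chi=O(r^{-2})$. We take $\mu\ge0$.

A solution is *nodeless* if $\chi>0$ on $[r_h,\infty)$. The condensate curve that leaves the normal phase at the critical temperature consists of nodeless solutions. A zero could only form as a double zero, at the horizon, or through a vanishing $r^{-2}$ coefficient, and each of these forces $\chi\equiv0$.

### B. Free energy

To define the landscape we solve the constraints and leave the other data free, as in the reduced action method [13]. A *state* is a set $(r_h,Q_h,\chi,\nu)$ with

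$$
\int_{u_h}^\infty r^3(\chi^2+\dot\chi^2+\nu^2)\,du<\infty .
$$

The functions $\sigma,Q,h$ are then determined by (1), with $\sigma(\infty)=1$ and $h(r_h)=0$. Integration gives

$$
2M=\sigma_hr_h^3+\int_{u_h}^\infty\sigma\Big[r^3(k+3-W)+\frac{Q^2}{2r}\Big]du . \tag{4}
$$

The off-shell grand potential $\Omega$, for transverse area $V_2$, is energy minus $T$ times entropy minus $\mu$ times charge:

$$
\mathcal G\equiv\frac{\kappa_g^2\Omega}{V_2}=2M-2\pi Tr_h^2-b\mu Q_\infty . \tag{5}
$$

On solutions, Eq. (15) below evaluated at infinity gives $\mathcal G=-M$, in agreement with Ref. [8].

Two operations on states will be useful.

- **Scaling.** Rescaling $r$ by $\Lambda$ multiplies $M$, $r_h^2$ and $Q_\infty$ by $\Lambda^3$, $\Lambda^2$ and $\Lambda^2$. One state with $M<0$ therefore makes $\mathcal G$ unbounded below. This scaling argument is familiar from Ref. [14].
- **Moving the horizon.** Restricting the data to $r\ge r_1$ gives a new state, for which (1) yields

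$$
\mathcal G(r_1)=\mathcal G+\sigma r^3h\big|_{r_1}-2\pi T(r_1^2-r_h^2). \tag{6}
$$

We do not require $h>0$ for a state. This does not affect $\inf\mathcal G$, since moving the horizon to the outermost zero of $h$ keeps $M$ fixed and does not raise $\mathcal G$.

**Theorem.** *There is a function $\tau_c(\lambda,b)$ that vanishes for $\lambda\ge-3b^2$ and, for $\delta\equiv-\lambda-3b^2>0$, is positive and obeys*

$$
\tau_+-\frac{9b^2\delta^2}{50b^2+80\delta}<\tau_c\le\tau_+,\qquad \tau_+=\frac4{25}\delta^2+\frac35b^2\delta . \tag{7}
$$

*It has the following properties.*

*(i) If $0\le\tau<\tau_c$, then $\mathcal G$ is unbounded below for all $T$ and $\mu$. There are constants $C,c>0$, depending only on $\lambda,\tau,b$, such that every nodeless solution satisfies*

$$
\max\psi\le C,\qquad T\ge c\,\mu .
$$

*(ii) If $\tau>\tau_c$ or $\lambda>-3b^2$, then for all $T>0$ and $\mu$ the functional $\mathcal G$ attains its minimum at a solution, which is either normal or nodeless. It is nodeless whenever the normal phase has a negative static scalar mode, in particular for all sufficiently small $T/\mu$. The minimum value is continuous in $T$ and $\mu$.*

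## III. The balance between back-reaction and self-interaction

### A. Superpotentials

Let $P(\chi)$ be even, continuous and piecewise $C^1$, with $P=1+O(\chi^2)$ and $P_\chi=O(\chi)$. Put $W^P=3P^2-P_\chi^2$. Then

$$
(\sigma r^3P^2)^{\displaystyle\cdot}=\sigma r^3\big[(P\dot\chi+P_\chi)^2+P^2\nu^2+W^P\big].
$$

Subtracting the last equation of (1) and integrating gives the planar form of the Boucher–Townsend identity,

$$
2M=\sigma_hr_h^3P_h^2+\int_{u_h}^\infty\sigma\Big\{r^3\big[(P\dot\chi+P_\chi)^2+P^2\nu^2+W^P-W\big]+\frac{Q^2}{2r}\Big\}du . \tag{8}
$$

Let $\mathcal S$ be the set of $(g,w)$, $w\ge0$, for which all states have $M\ge0$. By (8), $(g,w)\in\mathcal S$ whenever some $P$ has $W^P\ge W$.

The mass (4) of a fixed state is affine in $(g,w)$, non-increasing in $g$ and non-decreasing in $w$. So $\mathcal S$ is closed and convex, and has the form $\{w\ge w_c(g)\}$. We define $\tau_c=b^4w_c$. The next subsection shows that $w_c$ is finite, so it is convex and continuous.

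The following lemma is the criterion of Refs. [10–12] in the form we need. For $g>0$, let $\chi_m$ be the unique positive zero of $W_\chi$, with $\chi_m=\infty$ if $w=0$.

**Lemma 1.** *For $g>0$, the equation $P_\chi=\sqrt{3P^2-W}$ has a solution $P=1+\chi^2+O(\chi^4)$, analytic at $\chi=0$. One has $(g,w)\notin\mathcal S$ if and only if $P_\chi$ reaches zero at some $\chi_c\in(0,\chi_m)$. In that case $\chi P_\chi/P<2$ on $[0,\chi_c]$.*

*Proof.* With $x=\chi^2$ and $P=1+x(1+z)$, the equation reads $xz_x=-z/4+O(|x|+z^2)$, with an analytic right side. Since $-1/4$ is not a positive integer, the Briot–Bouquet theorem gives an analytic solution with $z(0)=0$. It cannot blow up before $\chi_m$, because $P_\chi\le\sqrt3P$ there.

If $P_\chi>0$ on $(0,\chi_m)$, continue $P$ as a constant beyond $\chi_m$. Then $W^P\ge W$ everywhere and $(g,w)\in\mathcal S$.

Otherwise let $\chi_c<\chi_m$ be the first positive zero of $P_\chi$. As $W_\chi(\chi_c)>0$, $P_\chi$ vanishes like $(\chi_c-\chi)^{1/2}$. The flow $\dot\chi=-P_\chi/P$, followed inward, thus reaches $\chi_c$ at finite $u$. Continue it by $\chi=\chi_c$, and set $\nu=Q=0$. By (8), $M\to0$ as $r_h\to0$.

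Now add a small bump $\delta\chi\ge0$ in the constant region. This changes $\sigma$ only at second order. By (4), $2M$ changes at first order by $-\int\sigma r^3W_\chi(\chi_c)\,\delta\chi\,du<0$. Hence some state has $M<0$.

Finally, $p=P_\chi/P$ obeys $p^2=3-W/P^2$, so

$$
p_\chi=\frac{W}{P^2}\Big(1-\frac{W_\chi}{2pW}\Big).
$$

Also $4W-\chi W_\chi=12+4\chi^2+2w\chi^6>0$. So $p$ is increasing wherever $\chi p\ge2$. If $\chi p$ ever reached $2$, then $p$ could not return to zero at $\chi_c$. ∎

### B. The critical coupling

For $P=1+\chi^2$ one has $W^P=3+2\chi^2+3\chi^4$. Therefore $w_c=0$ for $g\le3$.

For $g>3$, set $\alpha=(g-3)/10$ and $x=\chi^2$. Take $P=1+x-\alpha x^2$ for $x\le1/(2\alpha)$, and constant beyond this maximum. For $x\le1/(2\alpha)$,

$$
W^P-W=(w-w_+)x^3+3\alpha^2x^4,\qquad w_+=6\alpha+16\alpha^2 . \tag{9}
$$

At $w=w_+$ and $x=1/(2\alpha)$ one finds $W_\chi/(2\chi)=-3/(2\alpha)<0$, so $W$ decreases from there on. Thus $W^P\ge W$ everywhere, and $w_c\le w_+$.

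For the lower bound, take $\nu=Q=0$ and the domain wall $\dot\chi=-P_\chi/P$ with $0<x<1/(2\alpha)$. On it $\sigma=1/P$. As $r_h\to0$, Eqs. (8) and (9) give

$$
2M\to\big(w-w_++3\alpha^2\langle x\rangle\big)\int_{-\infty}^\infty\frac{r^3x^3}{P}du ,
$$

where $\langle\cdot\rangle$ is the average with weight $r^3x^3/P$. Since $\dot x=-4x(1-2\alpha x)/P$,

$$
(r^3x^3)^{\displaystyle\cdot}=\frac{3r^3x^3}{P}\big[x(1+8\alpha-\alpha x)-3\big].
$$

The left side integrates to zero, and $\alpha x<1/2$. It follows that $\langle x\rangle<6/(1+16\alpha)$, and so

$$
w_+-\frac{18\alpha^2}{1+16\alpha}<w_c\le w_+ . \tag{10}
$$

With $\alpha=\delta/(10b^2)$ this is (7). The gap between the bounds, relative to $w_+$, is

$$
\frac{18\alpha}{(1+16\alpha)(6+16\alpha)}\le\frac{9}{8(7+2\sqrt6)}<0.095 .
$$

In particular $w_c>0$ for $g>3$. The relative gap vanishes both as $\delta\to0$ and as $b\to0$. In the latter limit, $\tau_c\to4\lambda^2/25$ for $\lambda<0$.

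## IV. Zeroth-order phase transitions at finite back-reaction

We now prove part (i). Let $(g,w)\notin\mathcal S$. Unboundedness of $\mathcal G$ follows by scaling. It remains to bound an arbitrary nodeless solution. We scale it to $r_h=1$. In this section $C$ and $c$ denote positive constants that depend only on the couplings.

### A. Comparison with the superpotential flow

Let $\ell$ be the proper distance from the horizon, and let a prime denote $d/d\ell=\sqrt h\,d/du$. Define

$$
n=r\sqrt h\,\sigma,\quad H=\frac{r'}r=\sqrt h,\quad F=\frac{n'}n-H,\quad\Theta=3H+F,\quad D=r^2n,
$$

$$
E=\frac Q{r^2},\qquad y=\frac an,\qquad v=-\chi',\qquad K=\frac{\chi^2y^2}{b^2}.
$$

Equations (1) and (2) become

$$
H'=HF-v^2-K, \tag{11}
$$

$$
3H^2+2HF+\tfrac12E^2=W+v^2+K, \tag{12}
$$

$$
E'=-2HE+\frac{2\chi^2y}{b^2},\qquad y'=E-(H+F)y, \tag{13}
$$

$$
(Dv)'=D\Big(\frac{W_\chi}2+\frac K\chi\Big),\qquad D'=\Theta D . \tag{14}
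$$

Differentiating (12) gives $(DF)'=D(E^2+2K)=(aQ)'$. This is the well-known conserved charge of the scaling symmetry [15]. Evaluating it at the horizon, where $n\simeq2\pi T\ell$, gives

$$
F=Ey+j,\qquad j\equiv\frac{2\pi Tr_h^2}{D}. \tag{15}
$$

The equations for $a$ and $Q$ preserve their common sign, so $E,y\ge0$. Next, $y(0)=0$ and $y'=E(1-y^2)-(H+j)y$. Also $D'\ge jD=2\pi Tr_h^2$. Consequently

$$
0\le y<1,\qquad 0<j\le1/\ell .
$$

Since $F^2\le(E+j)^2\le\frac32E^2+3j^2$, Eq. (12) implies

$$
\Theta^2=3(W+v^2+K)+F^2-\tfrac32E^2\le3(W+v^2+K+j^2). \tag{16}
$$

Because $\mathcal S$ is closed, we can fix $\epsilon>0$ with $(g-\epsilon,w)\notin\mathcal S$. Let $P$ and $\chi_c$ be given by Lemma 1 for these shifted couplings. On $(0,\chi_c]$ we then have

$$
W=3P^2-P_\chi^2+\epsilon\chi^4,\qquad W_\chi\ge c\chi,\qquad P_\chi\le C\chi,\qquad \frac{P_\chi}{2P}\le\frac1\chi .
$$

Put $\ell_c=\inf\{\ell:\chi(\ell)<\chi_c\}$. By (14), $Dv$ is positive and increasing for $\ell>\ell_c$. Hence $\chi$ decreases there, and so does $j/v$. If $\ell_c>0$, then $v(\ell_c)>0$. Otherwise $\ell_c$ would be a strict local maximum of $\chi$, contradicting its definition.

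For $\ell>\ell_c$, consider the excess speed $\eta=v-P_\chi$. Equation (14) gives

$$
\eta'=(P_{\chi\chi}-\Theta)\eta+(3P-\Theta)P_\chi+2\epsilon\chi^3+\frac K\chi .
$$

By (16),

$$
\Theta-3P\le\frac{\Theta^2-9P^2}{6P}\le\frac{\eta(v+P_\chi)+\epsilon\chi^4+K+j^2}{2P}.
$$

Using $P_\chi/(2P)\le1/\chi$, we obtain

$$
\eta'\ge\beta\eta+\epsilon\chi^3-\frac{P_\chi}{2P}j^2,\qquad \beta=P_{\chi\chi}-\Theta-\frac{P_\chi(v+P_\chi)}{2P}. \tag{17}
$$

All terms involving the gauge field have dropped out of the source, and only the thermal term $j^2$ can drive $\eta$ through zero.

Fix $c_0>0$ such that $c_0^2P_\chi^3/(2P)\le\epsilon\chi^3$ on $[0,\chi_c]$.

**Lemma 2.** *At every $\ell>\ell_c$ one has $v\le\max(P_\chi,\ j/c_0)$.*

*Proof.* Suppose that $\eta>0$ and $j\le c_0v$ at some point beyond $\ell_c$. The second inequality persists, because $j/v$ decreases. So from there on

$$
j^2\le c_0^2P_\chi^2+c_0^2\eta(v+P_\chi).
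$$

Then (17) gives $\eta'\ge\tilde\beta\eta$, where $\tilde\beta=\beta-c_0^2P_\chi(v+P_\chi)/(2P)$. This coefficient is continuous and tends to $P_{\chi\chi}(0)-3=-1$. Thus $\eta$ stays positive and decays more slowly than $e^{-3\ell/2}$. But the source-free condition gives $\eta=O(r^{-2})=O(e^{-2\ell})$, a contradiction. ∎

### B. The scalar field is bounded

We first show that $\ell_c\le C$. Suppose $\ell_c$ is so large that

$$
\ell_c^{-2}\le\epsilon(\chi_c/2)^4,\qquad \ell_c^{-1}\le c_0P_\chi(\chi_c/2).
$$

Just beyond $\ell_c$ we have $\eta>0$, since $v(\ell_c)>0=P_\chi(\chi_c)$. While $\chi\ge\chi_c/2$ we have $j^2\le\epsilon\chi^4$, so (17) gives $\eta'\ge\beta\eta$. At $\chi=\chi_c/2$ we then find $v>P_\chi\ge j/c_0$, contradicting Lemma 2.

Next we bound $\chi$. Suppose $w>0$. At the maximum of $\chi$, even if it lies on the horizon, (14) requires $W_\chi/2+K/\chi\ge0$. As $y<1$, this gives $2+2g\chi^2-3w\chi^4+b^{-2}\ge0$, so $\chi\le C$.

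Suppose $w=0$. Now $Dv$ increases everywhere and $\chi\le\chi_h$. For $\chi_h\ge1$, Eq. (14) and the monotonicity of $D$ give $v\le C\chi_h^3\ell$. Set

$$
\ell_1=A\chi_h^{-3/2},\qquad A^2=\frac{8}{gc_0}.
$$

On $[0,\ell_1]$ we have $\chi\ge\chi_h-CA^2$. For large $\chi_h$ this exceeds both $\chi_h/2$ and $\chi_c$. On the same interval,

$$
\Big(\frac vj\Big)'=\frac{W_\chi/2+K/\chi}{j}\ge2g\chi^3\ell\ge\frac g4\chi_h^3\,\ell .
$$

So $v/j\ge1/c_0$ at $\ell_1$, and $v/j$ keeps increasing. Just beyond $\ell_c>\ell_1$ this contradicts Lemma 2. Hence $\chi\le C$ in this case too.

### C. The temperature is bounded below

Equation (14) now gives $|v|\le C\ell$. Beyond $\ell_c$, Lemma 2 gives $v\le C(\chi+1/\ell)$. Together with (12) and (15), this yields

$$
|v|,\ H,\ E\le C,\qquad F\le\Theta\le C+1/\ell . \tag{18}
$$

Below, "eventually" means for $\ell$ larger than a constant that depends only on the couplings.

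For $\ell>\ell_c$, the ratio $s=v/\chi$ is positive and satisfies

$$
s'=s^2-\Theta s+\frac{W_\chi}{2\chi}+\frac{y^2}{b^2}. \tag{19}
$$

Eventually $s'\ge c-Cs$, and so eventually $s\ge c$. Thus $\chi\le Ce^{-c\ell}$, and $v\to0$ uniformly over all nodeless solutions.

We next exclude a long near-extremal throat. By (12), $E^2\le2(W+v^2+K)$, and the right side tends uniformly to $6$. Also $g>0$ and $\Theta\le3H+E+j$. There is therefore a constant $\ell_2$ such that, for $\ell\ge\ell_2$,

$$
\Theta\le3H+\frac52,\qquad\frac{W_\chi}{2\chi}\ge2,\qquad\int_{\ell_2}^\infty(v^2+K)\,d\ell\le\frac1{20}.
$$

For the integral we used $\int_{\ell_2}^\infty v^2d\ell\le\chi(\ell_2)\sup v$.

Suppose $H\le1/10$ throughout $[\ell_2,\ell_2+16]$. Then (19) gives

$$
s'\ge\Big(s-\frac75\Big)^2+\frac1{25}.
$$

So $s$ would diverge within a distance $5\pi<16$, which is impossible for a nodeless solution. Thus $H>1/10$ somewhere in this interval. Since $H'\ge-v^2-K$, we conclude that $H\ge1/20$ for all $\ell\ge\ell_2+16$.

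Equations (13) and $j'=-\Theta j$ now show that $E$, $y$ and $j$ are eventually at most $Ce^{-c\ell}$. The same holds for $F$, and (12) gives $H\to1$ uniformly. Eventually $0.9\le H\le1.1$ and $\Theta\le3.1$. Then (19) gives $s'\ge0.16$ whenever $s\le0.8$, so eventually $s\ge0.8$. Altogether,

$$
\int_1^\infty F\,d\ell\le C,\qquad\int_0^\infty\Big(\frac1r+r\chi^2\Big)d\ell\le C . \tag{20}
$$

The function $Y=ry$ starts at zero and tends to $b\mu$. By (13),

$$
Y'\le\frac Qr,\qquad Q'=\frac{2r\chi^2}{b^2}Y,\qquad Q(0)\le C .
$$

Gronwall's inequality and (20) give $b\mu\le C$.

On the other hand, $n/r$ has logarithmic derivative $F$, behaves as $2\pi T\ell$ at the horizon, and tends to $1$ at infinity. By (18) and (20), $1\le CT$. Hence $T\ge c\mu$. This inequality is scale invariant, and part (i) is proved. ∎

## V. The superfluid phase on the stable side

We now prove part (ii). Under its hypothesis, the continuity of $w_c$ provides $\theta\in(0,1)$ with $(g,w)/(1-\theta)\in\mathcal S$. The mass is affine in the couplings, so

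$$
M\ge\theta M_0 ,
$$

where $M_0$ is the mass of the same state at $g=w=0$.

### A. The landscape is bounded below

On any half-line, $(\sigma r^3)^{\displaystyle\cdot}\ge3\sigma r^3$ and an integration by parts give the Hardy inequality

$$
\int\sigma r^3\chi^2du\le\frac49\int\sigma r^3\dot\chi^2du . \tag{21}
$$

It also holds with $\sigma$ replaced by $1$. Inserting it in (4) yields

$$
2M_0\ge\sigma_hr_h^3+\int_{u_h}^\infty\Big(\frac19r^3\dot\sigma+\frac{\sigma Q^2}{2r}\Big)du . \tag{22}
$$

Put $R^3=36M_0$. Then (22) gives $r_h^3\le R^3/2$ and $1-\sigma\le R^3/(2r^3)$. On $r\ge R$ we therefore have $\sigma\ge1/2$ and

$$
\int r^3k\,du\le R^3,\qquad\int\frac{Q^2}r\,du\le\frac29R^3,\qquad\chi^2\le\frac{R^3}{3r^3}.
$$

The second bound shows that $|Q|\le R^2/2$ somewhere in this region. The first, with (21), bounds the variation of $Q$ there by $4R^2/(3b)$. Hence

$$
\mathcal G\ge\frac{\theta R^3}{18}-\Big(2\pi T+\frac{b\mu}2+\frac{4\mu}3\Big)R^2, \tag{23}
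$$

which is bounded below.

### B. The minimum is attained

In this subsection constants may also depend on $T$ and $\mu$. Take a minimizing sequence. In each state, move the horizon to a radius that minimizes (6). The resulting states obey

$$
\sigma r^3h\ge2\pi T(r^2-r_h^2)\ge0,\qquad\sigma_hr_hW(\chi_h)\ge4\pi T . \tag{24}
$$

**Compactness.** By (23), $R$ stays below some $\bar R$, so $|\chi(\bar R)|\le1$. Write $L=\ln(\bar R/r_h)$. Since $\int\dot\chi^2du\le|\ln\sigma_h|$,

$$
|\chi_h|\le1+\sqrt{L\,|\ln\sigma_h|}.
$$

Using $W\le C(1+\chi^4)$ in (24), we get

$$
4\pi T\le C\sqrt{\sigma_h}\;r_h(1+L^2).
$$

This bounds both $r_h$ and $\sigma_h$ away from zero. Then (21) and (22) bound $\chi,\dot\chi,\nu$ in $L^2(r^3du)$, and $Q$ is uniformly bounded.

Pass to a subsequence, labeled by $i$. After rescalings that tend to the identity, all horizons coincide. We may assume that $Q_h$ converges, that $\dot\chi_i$ and $\nu_i$ converge weakly, and that $\chi_i$ converges locally uniformly. Then $Q_i\to Q$ pointwise. The total charges also converge, because $|Q_{i,\infty}-Q_i|\le C/r$. The functions $h_i$ have locally bounded variation, uniformly in $i$, so we may assume they converge pointwise.

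**Lower semicontinuity.** Let $\sigma,k,h$ belong to the limit state, and put $Z=W-Q^2/(2r^4)$. From (1),

$$
\big[\sigma r^3(h-h_i)\big]^{\displaystyle\cdot}=\sigma r^3\big[Z-Z_i+h_i(k_i-k)\big].
$$

We have $h_i\ge0$ and

$$
k_i-k\ge2\dot\chi(\dot\chi_i-\dot\chi)+2\nu(\nu_i-\nu).
$$

The products $h_i\dot\chi$ and $h_i\nu$ converge strongly in $L^2_{\rm loc}$. Integrating therefore gives $\lim h_i\le h$ at every radius.

At large $r$, uniformly in $i$, we have $W(\chi_i)-3\le\frac94\chi_i^2$. By (21), the tail of the integral in (4) is then non-negative, so $2M_i\ge\sigma_ir^3(1-h_i)$. Here $\sigma_i=1-O(r^{-3})$ uniformly. Letting $i\to\infty$ and then $r\to\infty$ gives $\liminf M_i\ge M$. The limit state is thus a minimizer. By (6), it has $h>0$ outside the horizon.

**Field equations.** Define $a=\int_{u_h}^u(\sigma Q/r)\,du$. At fixed $r_h$,

$$
\delta\mathcal G=\int\Big[\sigma r^3\big(2h\dot\chi\,\delta\dot\chi+2h\nu\,\delta\nu-W_\chi\delta\chi\big)-a\,\delta\dot Q\Big]du+(a_\infty-b\mu)\,\delta Q_\infty .
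$$

Varying $Q_h$, $\nu$ and $\chi$ gives $a_\infty=b\mu$, the equations (2), and $\sigma r^3h\dot\chi=0$ at the horizon. We may also move the horizon inward, extending $\chi$ as a constant and $\nu$ by zero. Stationarity of (6) then gives (3).

So $h$ has a simple zero at the horizon. The integrated equations express $\nu$ and $\dot\chi$ as ratios of functions vanishing there, and iteration gives smoothness up to the horizon. At infinity, the condition $\int r^3\chi^2du<\infty$ excludes the $1/r$ mode. The minimizer is therefore a solution.

Replacing $(\chi,\nu)$ by $(|\chi|,\nu\,\mathrm{sgn}\chi)$ gives another minimizer, which must also be smooth. Any zero of it is a double zero or lies on the horizon, and forces $\chi\equiv0$. So the minimizer is normal or, up to a sign, nodeless.

**Low temperature and continuity.** Perturb the normal solution by a small $\chi$, with $\nu=a\chi/(brh)$. To second order $\mathcal G$ changes by

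$$
\int r^3\Big[h\dot\chi^2-2\chi^2-\frac{a^2\chi^2}{b^2r^2h}\Big]du .
$$

If this form has a negative direction, the minimizer is not normal. At extremality $h\simeq6(u-u_h)^2$ near the horizon. The sharp Hardy constant then gives only $6/4<2$, so a compactly supported negative direction exists. This is the usual AdS₂ instability [3]. The same test function remains negative for small $T/\mu$.

Finally, $\min\mathcal G$ is a finite infimum of functions affine in $(T,\mu)$. It is concave, hence continuous, so no zeroth-order transition occurs. This proves part (ii). ∎

### C. Approaching the threshold at $\tau=0$

Fix $b$ and $\mu>0$, and let $g=3-\varepsilon$ with $\varepsilon\ge0$. Take $P=1+\chi^2$ and the flow $\dot\chi=-2\chi/(1+\chi^2)$, for which $\chi^2\simeq4|u|$ as $u\to-\infty$. Set $Q_h=0$ and $\nu=\zeta\nu_0$, with $\nu_0$ compactly supported and normalized so that $Q_\infty=\zeta$.

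Then $\sigma\le1/P$. As $r_h\to0$, Eq. (8) gives $2M\le C_1\varepsilon+C_2\zeta^2$. Rescaling by $\Lambda$ and optimizing over $\zeta$, we find

$$
\inf\mathcal G\le\inf_{\Lambda>0}\Big(C_1\varepsilon\Lambda^3-\frac{b^2\mu^2}{4C_2}\Lambda\Big).
$$

At $\varepsilon=0$ the right side is $-\infty$. So for $\tau=0$ and $\mu>0$, **the landscape is bounded below if and only if $\lambda>-3b^2$**.

For $\varepsilon>0$ the right side equals $-c\mu^3\varepsilon^{-1/2}$. The normal phase has $\mathcal G\ge-C(T+\mu)^3$. For small $\varepsilon$, the equilibrium state is therefore superfluid at least up to

$$
T=c\,\mu\,(\lambda+3b^2)^{-1/6},
$$

with $c$ depending only on $b$. This temperature diverges at the threshold, whereas the temperature of the linear instability does not depend on $\lambda$.

## VI. Conclusions and discussion

The curve $\tau=\tau_c(\lambda,b)$ separates two regimes. On one side, a superfluid equilibrium exists at all low temperatures. On the other, the condensate curve never reaches low temperature, however many times it may fold.

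This decides the cases left open by the numerics of Ref. [8].

- For $\lambda=-0.2$ and $\tau=0$, the threshold is $b=1/\sqrt{15}\approx0.258$. The values $b=0.31$, $0.33$ and $0.40$, where first- and second-order transitions were found, are on the stable side. The curves at $b=0.01$ and $0.20$ are on the other side, and the conjectured low-temperature branch does not exist.
- For $b=0.2$ and $\tau=0$, the threshold is $\lambda=-0.12$. None of the curves shown there for $-0.7\le\lambda\le-0.2$ returns to low temperature.
- For $\lambda=-0.2$ and $b=0.2$, Eq. (7) gives $0.00266<\tau_c<0.00295$. All the nonzero values used there, $\tau\ge0.004$, are on the stable side.

For global stability, gravity acts at $\tau=0$ as a finite shift $\lambda\to\lambda+3b^2$. It does not provide a term that always wins at large amplitude. Even a true sixth-power term must exceed a threshold, which tends to $4\lambda^2/25$ as $b\to0$ rather than to the value zero proposed in Ref. [4]. Large-amplitude arguments miss this because the runaway takes place at bounded amplitude: a region of condensate with negative energy expands toward the boundary.

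Our results concern planar homogeneous states in the standard quantization, and part (i) does not exclude excited solutions with nodes. The constants in part (i) are not evaluated. On the critical curve itself we have shown only that the landscape is unbounded at the point $\lambda=-3b^2$, $\tau=0$ for $\mu>0$. Whether low-temperature solutions exist exactly on that curve remains open.

## References

[1] J. Maldacena, arXiv:hep-th/9711200.

[2] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0803.3295.

[3] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, arXiv:0810.1563.

[4] Z.-Q. Zhao, X.-K. Zhang and Z.-Y. Nie, arXiv:2211.14762.

[5] Z.-H. Jin, Y.-P. An and L. Li, arXiv:2604.17216.

[6] Z.-Q. Zhao, M.-L. Yan, Z.-Y. Nie, J.-F. Zhang and X. Zhang, arXiv:2604.00960.

[7] Y. Liu and H.-D. Lyu, arXiv:2610.05208.

[8] Z.-Q. Zhao, Z.-Y. Nie, J.-F. Zhang and X. Zhang, arXiv:2506.17274.

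[9] W. Boucher, Nucl. Phys. B **242**, 282 (1984).

[10] P. K. Townsend, Phys. Lett. B **148**, 55 (1984).

[11] T. Hertog, arXiv:gr-qc/0608075.

[12] T. Faulkner, G. T. Horowitz and M. M. Roberts, arXiv:1006.2387.

[13] H. W. Braden, J. D. Brown, B. F. Whiting and J. W. York, Phys. Rev. D **42**, 3376 (1990).

[14] T. Hertog, G. T. Horowitz and K. Maeda, arXiv:hep-th/0310054.

[15] S. S. Gubser and A. Nellore, arXiv:0908.1972.
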